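\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\Large\bfseries}{\S\thesection}{1em}{}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\def\Fq{\mathbb{F}_q}
\def\Fqn{\mathbb{F}_{q^n}}
\def\Zn{\mathbb{Z}_n}
\def\cC{\mathcal{C}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\cO{\mathcal{O}}
\def\fp{\mathfrak{p}}
\def\fm{\mathfrak{m}}
\def\PG{\mathrm{PG}}
\def\GL{\mathrm{GL}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}

\title{Linear complete symmetric rank-distance codes of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\geq 53$ be a prime and $q>2n^4$. We classify all $\Fq$-linear symmetric rank-distance codes in $M_{n\times n}(\Fq)$ of minimum distance $n$ and dimension greater than $n/2$, and prove that each lies in a unique maximum linear code. The threshold is sharp: the dimensions of the complete codes are exactly $2,3,\dots,(n-1)/2$ and $n$. We also classify, in every characteristic, the spaces of non-singular quadratic forms in $n$ variables of dimension greater than $n/2$, and deduce the classification of the linear maximum symmetric codes of minimum distance $3$.
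\end{abstract}

\noindent\textbf{Keywords:} Complete Codes, Symmetric Rank-Distance Codes, Linear Systems of Quadrics, Semifields

\section{Introduction}

An $\Fq$-linear \emph{symmetric rank-distance (SRD) code} of order $n$ is a subspace $C$ of the symmetric matrices in $M_{n\times n}(\Fq)$. Its \emph{minimum distance} $d$ is the least rank of a non-zero member. All codes in this paper are $\Fq$-linear. Schmidt \cite{Schmidt1,Schmidt2} determined the largest dimension for given $n$ and $d$, and the codes of that dimension are the \emph{maximum (MSRD)} codes. For $d=n$ the largest dimension is $n$. In this case SRD codes are linear partial symplectic spread sets, and MSRD codes correspond to commutative semifields \cite{Kantor}.

\begin{Definition}[\cite{AL}]
An SRD code is \emph{complete} (a \emph{CSRD code}) if every SRD code of the same order that properly contains it has smaller minimum distance.
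\end{Definition}

Alnajjarine and Lavrauw \cite{AL} classified the CSRD codes of order $3$ by means of linear systems of conics. They asked when complete codes of higher order fail to be maximum, or equivalently, when a code can be enlarged to the maximum size. They also suggested that linear systems of quadrics should play the role of conics. For $d=n$ and $q$ odd, the same extension problem was studied by \"Ozbudak and Pott \cite{OP1,OP2} in terms of perfect nonlinear maps.

We solve this problem for $d=n$, when $n\geq53$ is prime and $q$ is large. Identify $\Fq^n$ with $\Fqn$ and symmetric matrices with bilinear forms, and let $\Tr$ be the trace from $\Fqn$ to $\Fq$. For an $\Fq$-subspace $U$ of $\Fqn$ put
\begin{align*}
\cC_0(U)&=\{(x,y)\mapsto \Tr(axy): a\in U\},\\
\cC_t(U)&=\{(x,y)\mapsto \Tr\big(a(xy^{q^t}+x^{q^t}y)\big): a\in U\}\qquad (q \text{ odd},\ 1\leq t\leq \tfrac{n-1}{2}).
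\end{align*}
For $U=\Fqn$ these are the MSRD codes that come from the field and from Albert's commutative twisted fields \cite{Albert}. Two codes are \emph{symmetrically equivalent} if a map $X\mapsto R^TXR$ with $R\in\GL(n,q)$ takes one to the other. They are \emph{linearly equivalent} if a map $X\mapsto R_1XR_2$ with $R_1,R_2\in\GL(n,q)$ does.

\begin{Theorem}\label{main}
Let $n\geq 53$ be a prime and $q>2n^4$. Every SRD code of order $n$, minimum distance $n$ and dimension greater than $n/2$ is symmetrically equivalent to a code $\cC_t(U)$, with $t=0$ if $q$ is even. It is contained in exactly one MSRD code of minimum distance $n$.
\end{Theorem}

\begin{Theorem}\label{spectrum}
Let $n\geq 53$ be a prime and $q>2n^4$. A $k$-dimensional CSRD code of order $n$ and minimum distance $n$ exists if and only if
\[
2\leq k\leq \frac{n-1}{2}\qquad\text{or}\qquad k=n.
\]
For $k=n$ there are $(n+1)/2$ equivalence classes when $q$ is odd and one when $q$ is even, under either notion of equivalence.
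\end{Theorem}

Thus a linear partial symplectic spread set has a unique completion as soon as its size exceeds the square root of the size of a full spread set.

In even characteristic, quadratic forms need a separate treatment and the answer is different. Put $\cQ_t(U)=\{x\mapsto \Tr(ax^{1+q^t}):a\in U\}$.

\begin{Theorem}\label{quadrics}
Let $n\geq 53$ be a prime and $q>2n^4$. Let $\cQ$ be a space of quadratic forms on $\Fq^n$, of dimension greater than $n/2$, whose non-zero members define non-singular quadrics. Then $\cQ$ is $\GL(n,q)$-equivalent to some $\cQ_t(U)$ with $0\leq t\leq (n-1)/2$, where $t\neq0$ if $q$ is even. It lies in exactly one such space of dimension $n$.
\end{Theorem}

The condition $n\geq53$ serves only to guarantee the inequality $5k^4>16n^3$ for the dimension $k$. With that inequality as an extra hypothesis, Theorems \ref{main} and \ref{quadrics} hold for all primes $n\geq7$.

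As in Menichetti's work \cite{Men77,Men96} and in \cite{AL}, we begin by splitting the determinant into conjugate linear forms. The main step is to attach to the code a system of triples of these forms. We show that this system determines the code, and that any four forms contain $0$ or $2$ of its triples. A theorem of Frankl and F\"uredi then identifies it with the central triangles of a regular $n$-gon.

Section \ref{pre} collects the tools. Theorems \ref{main} and \ref{spectrum} are proved in Section \ref{codes}. Section \ref{systems} contains the proof of Theorem \ref{quadrics} and the case $d=3$. Section \ref{comparison} relates the results to earlier work.

\section{Preliminaries}\label{pre}

Throughout, $n=2m+1\geq7$ is prime and indices lie in $\Zn$. Let $K$ be an algebraic closure of $\Fq$ and $S=K[z_1,\dots,z_k]$. The map $\phi$ raises the coefficients of a polynomial to the $q$-th power. If a space of forms has $\Fq$-basis $G_1,\dots,G_k$, its \emph{generic member} is $\sum_h z_hG_h$.

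\subsection{Forms without rational zeros}

A homogeneous polynomial over $\Fq$ is \emph{anisotropic} if it has no zero in $\Fq^k\setminus\{0\}$. By Chevalley's theorem, each of its non-constant factors over $\Fq$ has degree at least $k$. Hence an anisotropic form of degree $n$ in $k>n/2$ variables is irreducible over $\Fq$.

\begin{Lemma}\label{norm}
Let $q>2n^4$ and $k\geq3$. Let $D$ be an anisotropic form of degree $n$ in $k$ variables that is irreducible over $\Fq$. Then
\begin{equation}\label{normform}
D=c\prod_{i\in\Zn}\ell_i,\qquad \ell_i=\phi^i(\ell_0),
\end{equation}
where $c\in\Fq^*$ and $\ell_0$ is a linear form over $\Fqn$ that is injective on $\Fq^k$.
\end{Lemma}
\begin{proof}
The absolutely irreducible factors of $D$ are conjugate, so there are $1$ or $n$ of them. An absolutely irreducible affine hypersurface of degree $n$ over $\Fq$ has a rational point when $q>2n^4$ \cite{CM}. Applied to $D(1,z_2,\dots,z_k)$, this excludes the first case. Injectivity follows from anisotropy.
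\end{proof}

\begin{Lemma}\label{five}
Let $\ell_0$ be a linear form over $\Fqn$ that is injective on $\Fq^k$. If $5k^4>16n^3$, then any five of the forms $\ell_i=\phi^i(\ell_0)$ are linearly independent.
\end{Lemma}
\begin{proof}
For $u\neq0$ the automorphism $\sigma:x\mapsto x^{q^u}$ generates the Galois group of $\Fqn/\Fq$. A non-zero $\sigma$-polynomial of $\sigma$-degree less than $k$ therefore has a kernel of dimension less than $k$ \cite{KG}. So $\ell_i,\ell_{i+u},\dots,\ell_{i+(k-1)u}$ are independent. It suffices to show that any set $E=\{0,e_1,\dots,e_4\}$ of five residues lies in such a progression.

The lattice $n\mathbb{Z}^4+\mathbb{Z}(e_1,\dots,e_4)$ has determinant $n^3$. The symmetric convex body defined by $|x_i|<k$ and $|x_i-x_j|<k$ has volume $5k^4$, as one sees by splitting it according to which of $0,x_1,\dots,x_4$ is least. By Minkowski's theorem it contains a non-zero lattice point $x\equiv w(e_1,\dots,e_4) \pmod n$. Since $k\leq n$, we have $w\not\equiv0$. Thus $wE$ lies in $k$ consecutive residues, and we take $u=w^{-1}$.
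\end{proof}

If $n\geq53$ and $k>n/2$, then $5k^4>5n^4/16>16n^3$.

We call $D$ a \emph{general norm form} if it is anisotropic, satisfies \eqref{normform} with $\ell_0$ defined over $\Fqn$, and any five of the $\ell_i$ are independent. We then write $H_i$ for the hyperplane $\ell_i=0$ of $K^k$, and put $H_{ij}=H_i\cap H_j$, and so on. On each $H_i$ and each $H_{ij}$ the remaining forms are non-zero and pairwise non-proportional. An intersection of at most four of the hyperplanes lies in no further one.

\subsection{Triple systems}

For $s\neq0$, label the consecutive vertices of a regular $n$-gon by $0,s,2s,\dots$. Let $\cT_s$ be the set of triples whose triangle contains the centre. Equivalently, $\cT_s$ consists of the triples contained in none of the \emph{arcs} $\{r,r+s,\dots,r+ms\}$. The pairs that lie in exactly one triple of $\cT_s$ are the sides of the polygon, so $\cT_s=\cT_{s'}$ if and only if $s'=\pm s$.

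\begin{Theorem}[Frankl and F\"uredi \cite{FF}]\label{FF}
Let $\cT$ be a system of triples on a finite set in which any four points contain $0$ or $2$ triples. Then one of the following holds.
\begin{enumerate}
\item[(a)] $\cT$ is a blow-up of a certain system on six points. In particular, the points fall into at most six classes, and no triple has two points in one class.
\item[(b)] The points can be placed on a circle, no two of them antipodal, so that $\cT$ consists of the triangles containing the centre.
\end{enumerate}
\end{Theorem}

\begin{Lemma}\label{polygon}
Let $\cT$ be a non-empty translation-invariant system of triples on $\Zn$ in which any four points contain $0$ or $2$ triples. Then $\cT=\cT_s$ for some $s$.
\end{Lemma}
\begin{proof}
Suppose that a pair $\{i,j\}$ lies in no triple. The hypothesis on the sets $\{i,j,a,b\}$ shows that the transposition $(i\,j)$ preserves $\cT$. Its translates generate the symmetric group, so $\cT$ is empty or consists of all triples, a contradiction. Hence every pair is covered. As $n\geq7$, we are in case (b) of Theorem \ref{FF}.

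Since $\cT\neq\emptyset$, the $n$ gaps between consecutive points are shorter than a half-circle. A triple $\{i,j,l\}$ belongs to $\cT$ exactly when the antipode of $l$ lies on the short arc between $i$ and $j$. So each gap contains one of the $n$ antipodes, and therefore exactly one. Points and antipodes thus alternate, and $\cT$ is the system of a regular $n$-gon with the same cyclic order. Its sides are determined by $\cT$, so they are permuted by translations. Hence they are the pairs $\{i,i+s\}$ for some $s$.
\end{proof}

\subsection{The examples in conjugate coordinates}

Let $U=\ell_0(\Fq^k)$, where $\prod\ell_i$ is a general norm form. Over $K$ we may use the coordinates $x_j=x^{q^j}$. The generic member of $\cC_0(U)$ then has matrix $\mathrm{diag}(\ell_0,\dots,\ell_{n-1})$.

For $t\neq0$ put $y_j=x_{jt}$ and $a_j=\ell_{jt}$. The generic member of $\cQ_t(U)$ is $Q_A=\sum_j a_jy_jy_{j+1}$. Its polar matrix $A$ has $a_j$ in positions $(j,j+1)$ and $(j+1,j)$, and zeros elsewhere. We have $\det A=2\prod a_j$. For $q$ odd, $A$ represents the generic member of $\cC_t(U)$. Put
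\[
\mu_r=a_{r+1}a_{r+3}\cdots a_{r+n-2}.
\]

\begin{Lemma}\label{cycle}
In every characteristic, $\adj A$ vanishes on no $H_{ij}$. It vanishes on $H_{ijl}$ if and only if $\{i,j,l\}\in\cT_{2t}$.
\end{Lemma}
\begin{proof}
The diagonal entries of $\adj A$ are $\pm\mu_r^2$. Where $A$ is singular, $\adj A$ is symmetric of rank at most one, so it vanishes exactly when all the $\mu_r$ do. The $\mu_r$ are the products of the $\ell_i$ over the complements of the arcs with difference $2t$. Every pair lies in such an arc, and a triple does so if and only if it is not in $\cT_{2t}$.
\end{proof}

\section{$\Fq$-linear CSRD codes of prime order}\label{codes}

We first argue geometrically and then return to codes. In Sections \ref{adjugate} and \ref{signs}, $C$ is an SRD code with generic member $M$, and $\det M=c\prod\ell_i$ is a general norm form. No condition on $q$ is needed there.

\subsection{The adjugate on the hyperplanes}\label{adjugate}

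Fix $i$ and choose $b\in K^k$ with $\ell_i(b)=1$. Differentiating $\det M$ in the direction $b$ gives $\mathrm{tr}(\adj M\cdot M(b))=c\prod_{j\neq i}\ell_j$ on $H_i$. So the restriction of $\adj M$ to $H_i$ is non-zero, and it is symmetric of rank one. Since the coordinate ring of $H_i$ is factorial, we obtain on $H_i$
\begin{equation}\label{jacobi}
\adj M=g_i\,v_iv_i^T,\qquad Mv_i=0,\qquad g_i\,v_i^TM(b)v_i=c\prod_{j\neq i}\ell_j,
\end{equation}
where $g_i$ is a form and $v_i$ is a vector of forms of equal degree without common factor. By the last equation we may normalise so that $g_i=\prod_{j\in J_i}\ell_j$ with $J_i\subseteq\Zn\setminus\{i\}$.

\begin{Lemma}\label{dichotomy}
Either $J_i=\Zn\setminus\{i\}$ for all $i$, or $J_i=\emptyset$ for all $i$.
\end{Lemma}
\begin{proof}
For $j\neq i$, we have $j\in J_i$ if and only if $\adj M$ vanishes on $H_{ij}$. This condition is symmetric in $i$ and $j$, and applying $\phi$ gives $J_i=J_0+i$. Suppose that $j\neq i$ and $j\notin J_i$. On $H_{ij}$ we have $g_iv_iv_i^T=g_jv_jv_j^T\neq0$. A non-zero diagonal entry shows that $g_i/g_j$ is a square in the function field of $H_{ij}$. The remaining forms are pairwise non-proportional there, so $J_i=J_j$. Thus the proper subset $J_0$ of $\Zn$ is invariant under translation by $j-i$, and it is empty.
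\end{proof}

\begin{Theorem}\label{diagonal}
If $J_i=\Zn\setminus\{i\}$ for all $i$, then $C$ is symmetrically equivalent to some $\cC_0(U)$.
\end{Theorem}
\begin{proof}
Here $\deg g_i=n-1$, so $v_i$ is constant. For $i\neq j$ the linear form $v_i^TMv_j$ vanishes on $H_i$ and on $H_j$, and is therefore zero. By \eqref{jacobi}, $v_i^TMv_i$ is a non-zero multiple of $\ell_i$. In particular the $v_i$ form a basis. The line spanned by $v_0$ is defined over $\Fqn$, so after rescaling we may take $v_0\in\Fqn^n$ and $v_i=\phi^i(v_0)$. Write $v_0^TMv_0=\lambda\ell_0$. Then $R(x)=\sum_i x^{q^i}v_i$ is an $\Fq$-isomorphism $\Fqn\to\Fq^n$, and $R(x)^TM(z)R(y)=\Tr(\lambda\ell_0(z)xy)$ for $z\in\Fq^k$.
\end{proof}

\subsection{The triple system of a code}\label{signs}

Now suppose that every $J_i$ is empty. Then $\adj M=v_iv_i^T$ on $H_i$, where $v_i$ has degree $m$ and is unique up to sign. On $H_{ij}$ we have
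\[
v_i=\varepsilon_{ij}v_j\neq0,\qquad \varepsilon_{ij}=\varepsilon_{ji}=\pm1.
\]
Let $\cT(M)$ be the set of triples $\{i,j,l\}$ with $\varepsilon_{ij}\varepsilon_{jl}\varepsilon_{li}\neq1$. This is a two-graph in the sense of \cite{Seidel}. It does not depend on the signs of the $v_i$, and it is translation-invariant because $\phi(v_i)=\pm v_{i+1}$. From the definition,
\begin{equation}\label{vanish}
v_i=0 \text{ on } H_{ijl}\quad\text{whenever } \{i,j,l\}\in\cT(M).
\end{equation}

The next lemma is an elementary version of the principle that a determinantal representation is recovered from its cokernel, see \cite{Beauville,KV}.

\begin{Lemma}\label{sections}
For each $i$ let $f_i$ be a form of degree $e\leq m$ on $H_i$, with $f_i=\varepsilon_{ij}f_j$ on every $H_{ij}$. If $e<m$, then all the $f_i$ are zero. If $e=m$, there is $u\in K^n$ with $f_i=v_i^Tu$ for all $i$.
\end{Lemma}
\begin{proof}
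Forms $Y_i$ of equal degree on the $H_i$ that agree on all the $H_{ij}$ are restrictions of a single form. Indeed, by induction and subtraction we may assume $Y_0=\dots=Y_{j-1}=0$. Then $Y_j$ is divisible by $\ell_0\cdots\ell_{j-1}$ on $H_j$, and it lifts to a multiple of this product.

Apply this to the vectors $f_iv_i$, to obtain a vector $Y$ of forms of degree $e+m$. As $MY$ vanishes on every $H_i$, we have $MY=\det(M)u$, where $u$ has degree $e+m+1-n=e-m$. In particular $u=0$ if $e<m$. Hence $Y=\adj(M)u$, and restriction to $H_i$ gives $f_i=v_i^Tu$.
\end{proof}

\begin{Lemma}\label{twograph}
The order $q$ is odd, and $\cT(M)=\cT_s$ for some $s$.
\end{Lemma}
\begin{proof}
If $\cT(M)$ were empty, we could change signs to make all $\varepsilon_{ij}=1$. The constants $f_i=1$ would then contradict Lemma \ref{sections}. So $\cT(M)\neq\emptyset$, and in particular $-1\neq1$ in $K$.

Each pair of a $4$-set lies in two of its triples, so a $4$-set contains an even number of members of $\cT(M)$. Suppose that $\{i,j,l,h\}$ contains four. In the coordinate ring of $H_i$ put $\fp=(\ell_j,\ell_l,\ell_h)$. By \eqref{vanish} the entries of $v_i$ lie in
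\[
(\ell_j,\ell_l)\cap(\ell_j,\ell_h)\cap(\ell_l,\ell_h)=(\ell_j\ell_l,\ell_j\ell_h,\ell_l\ell_h)\subseteq\fp^2.
\]
Then \eqref{jacobi} gives $\prod_{r\neq i}\ell_r\in\fp^4$. But only three of these linear factors lie in $\fp$, since any five of the forms are independent. This is a contradiction, and Lemma \ref{polygon} applies.
\end{proof}

\begin{Lemma}\label{determined}
Let $M$ and $M'$ both be as in this subsection, with the same forms $\ell_i$ and with $\cT(M)=\cT(M')$. Then $M=R^TM'R$ for some $R\in\GL(n,K)$, and $R$ is unique up to sign.
\end{Lemma}
\begin{proof}
Write $\cT(M)=\cT_s$. As the triple products agree, we may change the signs of the $v_i'$ so that $\varepsilon'_{ij}=\varepsilon_{ij}$.

Fix an arc $F_r=\{r,r+s,\dots,r+ms\}$. It contains no member of $\cT_s$, so there are signs $\eta_i$ with $\varepsilon_{ij}=\eta_i\eta_j$ for distinct $i,j\in F_r$. Let $p_r=\prod_{j\notin F_r}\ell_j$, which has degree $m$. Put $f_i=\eta_ip_r$ for $i\in F_r$, and $f_i=0$ otherwise. These forms satisfy the hypothesis of Lemma \ref{sections}, because $p_r$ vanishes on $H_j$ for $j\notin F_r$. We obtain $u_r,u_r'\in K^n$ with
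\begin{equation}\label{match}
v_i^Tu_r=f_i=v_i'^{\,T}u_r'\qquad\text{for all } i.
\end{equation}

We claim that the $u_r$ are independent. If $\sum c_ru_r=0$, then on each $H_i$ we have $\sum\pm c_rp_r=0$, the sum being over the $r$ with $i\in F_r$. With $b_j=\ell_{i+js}$, the products that occur are $b_{h+1}\cdots b_{h+m}$ for $0\leq h\leq m$. The form $b_{h+m+1}$ divides all the products after the $h$-th, but not the $h$-th. So the coefficients vanish one after another. The same holds for the $u_r'$.

Let $W$ and $W'$ be the invertible matrices with columns $u_r$ and $u_r'$. By \eqref{match}, the matrices $W^T\adj(M)W$ and $W'^T\adj(M')W'$ agree on all $n$ hyperplanes. Their entries have degree $n-1$, so they are equal. The ratio $\det M/\det M'$ is constant. Taking inverses and absorbing a square root of this constant gives $R$.

For uniqueness, suppose $R^TMR=M$. Then $R\adj(M)R^T=\adj M$, so $Rv_i=\delta_iv_i$ with $\delta_i=\pm1$. Restriction to $H_{ij}$ shows that all the $\delta_i$ have one value $\delta$. Then $(R-\delta I)\adj M$ vanishes on every $H_i$, so it is zero and $R=\delta I$.
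\end{proof}

\begin{Theorem}\label{twisted}
If every $J_i$ is empty, then $q$ is odd and $C$ is symmetrically equivalent to $\cC_t(U)$, where $U=\ell_0(\Fq^k)$ and $1\leq t\leq m$.
\end{Theorem}
\begin{proof}
By Lemma \ref{twograph}, $q$ is odd and $\cT(M)=\cT_{2t}$ for some $t$ with $1\leq t\leq m$. Let $M'$ be the generic member of $\cC_t(U)$, written in an $\Fq$-basis of $\Fqn$. By Lemma \ref{cycle} this subsection applies to $M'$, and \eqref{vanish} gives $\cT(M')\subseteq\cT_{2t}$. All the systems $\cT_s$ have the same size, so $\cT(M')=\cT_{2t}$ by Lemma \ref{twograph}.

Lemma \ref{determined} gives $M=R^TM'R$, and uniqueness gives $\phi(R)=\pm R$. Hence $R=\gamma R_0$ with $R_0\in\GL(n,q)$ and $\gamma^2\in\Fq^*$. The scalar $\gamma^2$ does not change the code.
\end{proof}

Lemmas \ref{norm}, \ref{five} and \ref{dichotomy}, together with Theorems \ref{diagonal} and \ref{twisted}, give the following result. It already applies in dimensions of order $n^{3/4}$.

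\begin{Corollary}\label{irreducible}
Let $q>2n^4$ and $5k^4>16n^3$. Let $C$ be a $k$-dimensional SRD code of minimum distance $n$ whose generic determinant is irreducible over $\Fq$, as is always the case for $k>n/2$. Then $C$ is symmetrically equivalent to some $\cC_t(U)$, with $t=0$ if $q$ is even.
\end{Corollary}

\subsection{The equivalence classes}

Let $B_{t,a}$ be the member of $\cC_t(\Fqn)$ with parameter $a$. We write $B\circ R$ for the form $B(Rx,Ry)$.

\begin{Lemma}\label{equivalence}
Let $U$ and $U'$ have dimension $k$, with $5k^4>16n^3$. If $\cC_{t'}(U')\circ R=\cC_t(U)$ for an $\Fq$-linear bijection $R$ of $\Fqn$, then $t=t'$ and $R(x)=\nu x^{q^j}$ for some $\nu$ and $j$. The codes $\cC_t(U)$ and $\cC_t(U')$ are symmetrically equivalent if and only if $U'=\lambda U^{q^j}$ for some $\lambda\in\Fqn^*$ and some $j$.
\end{Lemma}
\begin{proof}
Define $f:U\to U'$ by $B_{t',f(a)}\circ R=B_{t,a}$. Comparing the linear factors of the generic determinants gives $f(a)=\lambda a^{q^j}$.

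The number $1+q^{t'}$ has greatest common divisor at most $2$ with $q^n-1$. It is therefore coprime to the odd number $(q^n-1)/(q-1)$, and there is $\nu_0$ with $c=\lambda\nu_0^{1+q^{t'}}\in\Fq^*$. The map $R_0(x)=\nu_0x^{q^j}$ satisfies $B_{t',f(a)}\circ R_0=cB_{t',a}$. This computation works for any $\lambda$ and $j$, so the last assertion follows.

With $R_1=R_0^{-1}R$ we have $cB_{t',a}\circ R_1=B_{t,a}$ for $a\in U$. The generic members of $\cC_t(U)$ and $\cC_{t'}(U)$ therefore have the same rank at each point of $K^k$. For $t=0$ the adjugate vanishes on every $H_{ij}$, so Lemma \ref{cycle} gives $t=t'$. If $t\neq0$, then $R_1$ is scalar by Lemma \ref{determined}. If $t=0$, then $R_1$ preserves the kernel at a general point of each $H_i$, so it is diagonal in conjugate coordinates. In both cases $R_1$ is multiplication by an element of $\Fqn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
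By Corollary \ref{irreducible} we may assume $C=\cC_t(U)$, which lies in the MSRD code $\cC_t(\Fqn)$. By the same corollary, any MSRD code of minimum distance $n$ containing $C$ has the form $\cC_{t'}(\Fqn)\circ R$. Then $C=\cC_{t'}(U')\circ R$ for some $U'$. Lemma \ref{equivalence} gives $t'=t$ and $R(x)=\nu x^{q^j}$, and such a map preserves $\cC_t(\Fqn)$.
\end{proof}

\subsection{CSRD codes of small dimension}

\begin{Theorem}\label{small}
If $q>2n^4$ and $2\leq k\leq m$, there is a $k$-dimensional CSRD code of order $n$ and minimum distance $n$.
\end{Theorem}
\begin{proof}
Choose an injective $\Fq$-linear map $\iota:\mathbb{F}_{q^k}\to\mathbb{F}_{q^{n-k}}$ whose image contains $1$ and a generator of $\mathbb{F}_{q^{n-k}}$ over $\Fq$. Let $C$ consist of the forms
\[
\big((x,x'),(y,y')\big)\mapsto \Tr_{q^k/q}(axy)+\Tr_{q^{n-k}/q}(\iota(a)x'y'),\qquad a\in\mathbb{F}_{q^k},
\]
on $\mathbb{F}_{q^k}\oplus\mathbb{F}_{q^{n-k}}$. It has minimum distance $n$. Up to a constant its generic determinant is $N_1N_2$, where $N_1$ and $N_2$ are the norms of $a$ and $\iota(a)$. Each $N_i$ is the product of one orbit of pairwise non-proportional linear forms, so it is irreducible over $\Fq$.

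Suppose that $C$ lies in a $(k+1)$-dimensional code of minimum distance $n$, with generic determinant $D$. Then $D$ is anisotropic and restricts to a non-zero multiple of $N_1N_2$. If $D$ is reducible over $\Fq$, it has a factor of degree $k$ in $k+1$ variables, contrary to Chevalley's theorem. If $D$ is irreducible, it splits into linear forms over $\Fqn$ by Lemma \ref{norm}. A linear factor of $N_1$ is then fixed, up to a scalar, by both $\phi^n$ and $\phi^k$, and hence by $\phi$. This is impossible for $k\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectrum}]
Theorem \ref{small} supplies the dimensions $2\leq k\leq m$, and Theorem \ref{main} excludes $m<k<n$. Since $n$ is odd, any two non-singular symmetric matrices over $\Fq$ are congruent up to a scalar. A $1$-dimensional code is therefore equivalent to $\cC_0(\Fq)$ and is not complete.

For $k=n$ the codes are the $\cC_t(\Fqn)$. A linear equivalence between two of them induces a map $a\mapsto\lambda a^{q^j}$, as in Lemma \ref{equivalence}. This map translates the indices of the $H_i$ and preserves ranks over $K$. By Lemma \ref{cycle}, distinct values of $t$ give linearly inequivalent codes.
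\end{proof}

\section{Impact on classifying linear systems of quadrics}\label{systems}

For $q$ odd, Theorem \ref{quadrics} follows from Theorem \ref{main} by passing to polar forms.

Let $q$ be even. The polar matrix $B$ of a quadratic form $Q$ in $n$ variables is alternating. Let $P$ be the vector whose $r$-th entry is the Pfaffian of $B$ with row and column $r$ deleted. Then $BP=0$, and the quadric is non-singular if and only if the half-discriminant $\Delta=Q(P)$ is non-zero. A substitution $R$ replaces $P$ by $\det(R)R^{-1}P$ and $\Delta$ by $\det(R)^2\Delta$. For the form $Q_A$ we have $P_A=(\mu_r)_r$ and $\Delta_A=\sum_j a_j\mu_j\mu_{j+1}=\prod_j a_j$.

We use the following theorem of Buchsbaum and Eisenbud \cite{BE}. Let $B$ be an alternating $n\times n$ matrix of linear forms in $S$, and let $I$ be the ideal generated by the entries of $P$. If the zero set $V(I)$ has codimension at least $3$, then it has codimension $3$, and
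\[
0\to S(-n)\xrightarrow{\,P\,}S(-m-1)^n\xrightarrow{\,B\,}S(-m)^n\xrightarrow{\,P^T\,}S
\]
is a minimal free resolution of $S/I$. In particular $I$ is unmixed, the entries of $P$ are linearly independent, and the rows of $B$ span their linear syzygies.

In the next two statements $q$ is even, and $Q$ is the generic member of a space $\cQ$ of quadratic forms for which $\Delta=c\prod\ell_i$ is a general norm form.

\begin{Lemma}\label{pfaffian}
For some $s$, the ideal $I$ is the radical ideal of the union of the $H_{ijl}$ with $\{i,j,l\}\in\cT_s$.
\end{Lemma}
\begin{proof}
(i) Let $p\in V(I)$, and let $(\cO,\fm)$ be the local ring of $K^k$ at $p$. The corank of $B(p)$ is $2e+1$ with $e\geq1$. Over $\cO$ we split off a summand of $Q$ with invertible polar matrix. This leaves a form $\sum c_rx_r^2+\sum_{r<r'}b_{rr'}x_rx_{r'}$ in $2e+1$ variables with all $b_{rr'}\in\fm$. Its Pfaffians $P'_r$ lie in $\fm^e$ and generate $I\cO$. Up to a unit,
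\begin{equation}\label{local}
\Delta=\sum_r c_r(P'_r)^2+\sum_{r<r'}b_{rr'}P'_rP'_{r'}.
\end{equation}
So $\Delta\in\fm^{2e}$, and its term of degree $2e$ is a square. The initial form of $\Delta$ at $p$ is a product of pairwise non-proportional linear forms. Hence $p$ lies on at least $2e+1$ of the hyperplanes.

The theorem of Buchsbaum and Eisenbud therefore applies. It shows that $V(I)$ is the union of the $H_{ijl}$ over a non-empty system $\cT$ of triples. This system is translation-invariant because $\phi(I)=I$.

(ii) Let $\{i,j,l\}\in\cT$. Put $\fp=(\ell_i,\ell_j,\ell_l)$ and $\fp^{[2]}=(\ell_i^2,\ell_j^2,\ell_l^2)$. Let $p\in H_{ijl}$ lie on at most four of the hyperplanes. Then $e=1$, and $P'=N(\ell_i,\ell_j,\ell_l)^T$ for a $3\times3$ matrix $N$ over $\cO$. The second sum in \eqref{local} equals $P_1'P_2'P_3'$. Permanent and determinant coincide in characteristic $2$, so up to a unit $\Delta\equiv\det(N)\ell_i\ell_j\ell_l$ modulo $\fp^{[2]}$. The annihilator of $\ell_i\ell_j\ell_l$ modulo $\fp^{[2]}$ is $\fp$. Thus, up to a unit,
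\begin{equation}\label{detN}
\det N\equiv\prod_{r\notin\{i,j,l\}}\ell_r \pmod{\fp}.
\end{equation}
At a general point of $H_{ijl}$ this shows that $I\cO=\fp\cO$. As $I$ is unmixed, it is radical.

(iii) Now let $p$ be a general point of $H_{ijlh}$, still with $\{i,j,l\}\in\cT$. By \eqref{detN}, $N$ is not invertible, so $I\cO\neq\fp\cO$. Hence $\{i,j,l,h\}$ contains a second triple of $\cT$. If it contained exactly three, say those through $i$, then $I\cO$ would be $(\ell_i,\ell_j\ell_l,\ell_j\ell_h,\ell_l\ell_h)$, which needs four generators. If it contained all four, then $I\cO$ would be minimally generated by the six products of two of the four forms. But $I\cO$ has three generators. So any four points contain $0$ or $2$ triples, and Lemma \ref{polygon} applies.
\end{proof}

\begin{Theorem}\label{even}
The space $\cQ$ is $\GL(n,q)$-equivalent to $\cQ_t(U)$, where $U=\ell_0(\Fq^k)$ and $1\leq t\leq m$. The only element of $\GL(n,K)$ that fixes $Q$ is the identity.
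\end{Theorem}
\begin{proof}
Choose $t$ with $\cT_s=\cT_{2t}$, where $s$ is given by Lemma \ref{pfaffian}. By Lemma \ref{cycle}, and Lemma \ref{pfaffian} applied to $\cQ_t(U)$, the forms $Q$ and $Q_A$ have the same ideal $I$. So the entries of $P$ and of $P_A$ are two bases of the degree $m$ part of $I$. After a substitution over $K$ we may assume $P=P_A$.

The rows of $B$ are now constant combinations of the rows of $A$, so $B_{rj}\in\langle a_{j-1},a_j\rangle$. By symmetry, also $B_{rj}\in\langle a_{r-1},a_r\rangle$. Since $B$ is alternating and any four of the $a_j$ are independent, its only non-zero entries are $B_{r,r+1}=B_{r+1,r}=\beta_ra_r$ with $\beta_r\in K$. From $BP_A=0$ and $a_{r-1}\mu_{r-1}=a_r\mu_{r+1}$ we get $\beta_{r-1}=\beta_r$. After a scalar substitution, $B=A$.

Then $Q-Q_A=\sum_r c_ry_r^2$ for linear forms $c_r$, and $\sum_r c_r\mu_r^2=\Delta-\Delta_A$ is a constant multiple of $\prod\ell_i$. For a triple of $\cT_s$, the sum lies in $\fp^{[2]}$ and the product does not. Therefore $\sum_r c_r\mu_r^2=0$. Write $c_r=\sum_h\gamma_{rh}^2z_h$. Differentiation with respect to $z_h$ gives $(\sum_r\gamma_{rh}\mu_r)^2=0$. The $\mu_r$ are independent, so every $c_r$ is zero. Thus $Q$ and $Q_A$ are equivalent over $K$.

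If $R$ fixes $Q$, then $\det(R)R^{-1}P=P$. The entries of $P$ are independent, so $R$ is a scalar. Its square is $1$, so $R$ is the identity. The substitution that takes $Q$ to the generic member of $\cQ_t(U)$, written in an $\Fq$-basis, is therefore unique. Hence it is defined over $\Fq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quadrics}]
Let $q$ be even. The generic half-discriminant is an anisotropic form of degree $n$ in $k>n/2$ variables. By Lemmas \ref{norm} and \ref{five} it is a general norm form, so Theorem \ref{even} applies. The proof of Lemma \ref{equivalence} holds for the spaces $\cQ_t(U)$, with $\Delta$ in place of the determinant and Theorem \ref{even} in place of Lemma \ref{determined}. Uniqueness of the extension follows as for Theorem \ref{main}.
\end{proof}

MSRD codes of odd order and minimum distance $3$ have codimension $n$ in the symmetric matrices, and they are perfect \cite{MZ}. We can now classify them in prime order.

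\begin{Corollary}\label{perfect}
Let $n\geq7$ be a prime and $q>2n^4$. Up to symmetric equivalence, there are $(n+1)/2$ MSRD codes of order $n$ and minimum distance $3$ when $q$ is odd, and $(n-1)/2$ when $q$ is even.
\end{Corollary}
\begin{proof}
Pair quadratic forms with symmetric matrices by $\langle\sum_{i\leq j}c_{ij}x_ix_j,X\rangle=\sum_{i\leq j}c_{ij}X_{ij}$. For $x\neq0$, the matrices $xy^T+yx^T+cxx^T$ form an $n$-dimensional space $T_x$ of matrices of rank at most $2$. Its annihilator consists of the forms singular at $x$. A code $C$ as in the statement is complementary to every $T_x$, so the non-zero members of $C^\perp$ are non-singular. As $5n^4>16n^3$, the proof of Theorem \ref{quadrics} applies with $k=n$. Thus $C^\perp$ is equivalent to exactly one $\cQ_t(\Fqn)$, where $0\leq t\leq m$, and $t\neq0$ if $q$ is even.

Conversely, $\cQ_t(\Fqn)^\perp$ has no member of rank $1$, since $x^{1+q^t}\neq0$ for $x\neq0$. A member of rank $2$ gives a non-degenerate symmetric form $\beta$ on $\Fq^2$ and a vector $w=(w_1,w_2)\in\Fqn^2$, with $w_1,w_2$ independent over $\Fq$, such that $\beta(w,w^{q^t})=0$. If $t=0$, then $w_1/w_2$ is quadratic over $\Fq$. If $t\neq0$, then $w$ and $w^{q^{2t}}$ are both orthogonal to $w^{q^t}$, so they are proportional. In either case $w_1/w_2\in\Fq$, a contradiction.
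\end{proof}

\section{Comparison with earlier classifications}\label{comparison}

The class numbers in Theorem \ref{spectrum} and Corollary \ref{perfect}, evaluated at $n=3$, are $2$ for $q$ odd and $1$ for $q$ even. These are the numbers found in \cite{AL} for $n=d=3$.

Menichetti \cite{Men96} asserted that every semifield of prime dimension over a large finite field is a field or a generalized twisted field. Nagy and Zhou \cite{NZ} have disproved this in every prime dimension $n\geq5$. Our proofs do not use that assertion. The case $k=n$ of Corollary \ref{irreducible} shows that it does hold for symmetric spread sets. This is consistent with the fact that no semifield in the Knuth orbit of their examples has a commutative isotope. Theorem \ref{main} goes further, since it assumes only about half of the dimensions of a spread set and produces the rest.

Let $q$ be odd. A map $f:\Fq^n\to\Fq^k$ given by quadratic forms is \emph{perfect nonlinear} if all non-trivial linear combinations of its coordinates are non-degenerate. \"Ozbudak and Pott showed that such a map is unique up to equivalence for $(n,k)=(3,2)$ \cite{OP1}. They also gave examples to which no coordinate can be added \cite{OP2}. Theorems \ref{quadrics} and \ref{small} give the exact boundary in prime dimension.

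\begin{Corollary}
Let $n\geq53$ be a prime and let $q>2n^4$ be odd. If $k>n/2$, then every quadratic perfect nonlinear map $\Fqn\to\Fq^k$ becomes $x\mapsto L(x^{1+q^t})$ after a linear substitution, for some $t$ and some linear surjection $L$. For each $k$ with $2\leq k<n/2$ there is such a map to which no quadratic coordinate can be added.
\end{Corollary}

\section{Final Remarks}

The bound on $q$ enters only through Lemma \ref{norm}. Over any finite field, the classification holds for codes and systems of quadrics whose determinant or half-discriminant is a general norm form.

We have not treated composite $n$, complete codes with $d<n$ that are not maximum, or the classification in dimensions below $n/2$. For composite $n$ the determinant need not split into linear forms, and there are many more MSRD codes with $d=n$ \cite{GK}. It would be interesting to know whether, for prime $n$, the dimensions of CSRD codes also have a gap below the maximum for other values of $d$.

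\begin{thebibliography}{99}
\small
\bibitem{Albert} A. A. Albert, On nonassociative division algebras, \emph{Trans. Amer. Math. Soc.} 72 (1952), 296--309.
\bibitem{AL} N. Alnajjarine and M. Lavrauw, Linear complete symmetric rank-distance codes, arXiv preprint, March 2025.
\bibitem{Beauville} A. Beauville, Determinantal hypersurfaces, \emph{Michigan Math. J.} 48 (2000), 39--64.
\bibitem{BE} D. A. Buchsbaum and D. Eisenbud, Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3, \emph{Amer. J. Math.} 99 (1977), 447--485.
\bibitem{CM} A. Cafure and G. Matera, Improved explicit estimates on the number of solutions of equations over a finite field, \emph{Finite Fields Appl.} 12 (2006), 155--185.
\bibitem{FF} P. Frankl and Z. F\"uredi, An exact result for 3-graphs, \emph{Discrete Math.} 50 (1984), 323--328.
\bibitem{GK} F. G\"olo\u{g}lu and L. K\"olsch, An exponential bound on the number of non-isotopic commutative semifields, \emph{Trans. Amer. Math. Soc.} 376 (2023), 1683--1716.
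\bibitem{Kantor} W. M. Kantor, Commutative semifields and symplectic spreads, \emph{J. Algebra} 270 (2003), 96--114.
\bibitem{KV} D. Kerner and V. Vinnikov, Determinantal representations of singular hypersurfaces in $\mathbb{P}^n$, \emph{Adv. Math.} 231 (2012), 1619--1654.
\bibitem{KG} A. Kshevetskiy and E. Gabidulin, The new construction of rank codes, \emph{Proc. IEEE ISIT} (2005), 2105--2108.
\bibitem{Men77} G. Menichetti, On a Kaplansky conjecture concerning three-dimensional division algebras over a finite field, \emph{J. Algebra} 47 (1977), 400--410.
\bibitem{Men96} G. Menichetti, $n$-dimensional algebras over a field with a cyclic extension of degree $n$, \emph{Geom. Dedicata} 63 (1996), 69--94.
\bibitem{MZ} U. Mushrraf and F. Zullo, On perfect symmetric rank-metric codes, arXiv preprint, 2024.
\bibitem{NZ} G. P. Nagy and Y. Zhou, Semifields in prime dimensions and counterexamples to Kaplansky's conjecture, arXiv:2609.32651.
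\bibitem{OP1} F. \"Ozbudak and A. Pott, Uniqueness of $\Fq$-quadratic perfect nonlinear maps from $\mathbb{F}_{q^3}$ to $\Fq^2$, \emph{Finite Fields Appl.} 29 (2014), 49--88.
\bibitem{OP2} F. \"Ozbudak and A. Pott, Non-extendable $\Fq$-quadratic perfect nonlinear maps, in \emph{Open Problems in Mathematics and Computational Science}, Springer, 2014.
\bibitem{Schmidt1} K.-U. Schmidt, Symmetric bilinear forms over finite fields with applications to coding theory, \emph{J. Algebraic Combin.} 42 (2015), 635--670.
\bibitem{Schmidt2} K.-U. Schmidt, Quadratic and symmetric bilinear forms over finite fields and their association schemes, \emph{Algebr. Comb.} 3 (2020), 161--189.
\bibitem{Seidel} J. J. Seidel, A survey of two-graphs, in \emph{Colloquio Internazionale sulle Teorie Combinatorie}, Accad. Naz. Lincei, Rome, 1976, 481--511.
\end{thebibliography}

\end{document}
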